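\documentclass[amsmath,amssymb,preprint]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Utility Functions from Finitely Many Price Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We recover the utility functions of the $n$ agents of an insurance market from equilibrium prices and incomes, without knowing the risk that any agent retains. For a generic class of preferences, the price densities of almost any $n+1$ markets are sufficient. When the aggregate loss is bounded below, those of almost any $n$ markets are not. If the price has the maximum entropy form in $2n-1$ suitably chosen markets, every utility function is exponential on the wealth levels that occur.
\end{abstract}
\maketitle

\section{Introduction and Summary}

The utility function fixes the premium that an agent is ready to pay to be relieved of a risk. It is not observed, and has to be inferred from the market. Since prices are public, it is natural to ask how much they reveal about each participant.

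Darooneh \cite{d} obtained the price density of an insurance market from the maximum entropy principle. From it he derived the risk aversion $\beta_i=\beta/R_i'(\zeta)$ of an agent, and then the utility function. Here $R_i(\zeta)$ is the risk function, the loss that the agent retains when the aggregate loss is $\zeta$. The formula is a case of the sharing rule of Wilson and B\"uhlmann \cite{w,b2}, and the risk function must be supplied from outside. The nonparametric method of Bernard, Chen and Vanduffel \cite{bcv} needs a similar input, the law of the agent's final wealth. One price density cannot replace this input, because it is compatible with every increasing sharing rule \cite{h}.

The prices of many markets tell more. Chiappori, Ekeland, K\"ubler and Polemarchakis \cite{c1,c2} identified preferences from the equilibrium correspondence, which is a continuum of equilibria. K\"ubler, Malhotra and Polemarchakis \cite{kmp} treated finite data. They showed that, as the observations become dense, each strict comparison of two given bundles is eventually revealed. The number of observations depends on the comparison, and no finite stage determines the utility function. These works allow general preferences over finitely many goods. We assume expected utility, and one observation is for us a whole function of the aggregate loss. In this setting we obtain exact recovery from a number of equilibria that is known in advance and cannot be lowered in general. We know of no earlier result of this kind.

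In the next section we describe the market. We show that the maximum entropy price in $2n-1$ markets forces exponential utility, with no risk function given (Theorem \ref{t1}). The third section develops the method for other prices. It applies to the preferences that we call regular. These are generic, and they include all profiles of analytic non-exponential utilities whose risk aversion is monotone and bounded away from zero and infinity. The last section contains the main result: almost any $n+1$ price densities determine the utility functions of all $n$ regular agents, on the range of wealth specified in Theorem \ref{t2}. It also shows that $n-1$ densities never suffice, and that $n$ almost never suffice when the loss is bounded below (Theorem \ref{t3}).

Our results concern exact data, and we give no stability estimate. We leave open the economies that mix exponential and non-exponential agents. We also leave open the best number in Theorem \ref{t1}, which lies between $n$ and $2n-1$.

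\section{The Maximum Entropy Price in the Insurance Market}

There are $n\ge2$ agents and a probability space $(\Omega,\Pi)$. In a market, agent $i$ has the initial wealth $W_{0i}$ and is exposed to the loss $X_i(\omega)$. The totals are $W_0$ and $Z(\omega)$. The aggregate loss $Z$ is the same in all markets, and its support is either a half line $[z_0,\infty)$ or $\mathbb R$. Every utility function in this paper is twice continuously differentiable on $\mathbb R$, has $u_i'>0$, and has a risk aversion $\beta_i=-u_i''/u_i'$ lying between two positive constants.

A price density is a positive function $\varphi$ with integral one. We write $\langle Y\rangle=\int\varphi Y\,d\Pi$. An equilibrium \cite{b1,b2} consists of a price density with $\langle|X_i|\rangle<\infty$ and final wealths $W_i(\omega)$ such that
\begin{equation}\label{eq}
\sum_iW_i=W_0-Z,\qquad \langle W_i\rangle=w_i,\qquad u_i'(W_i)=C_i\varphi .
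\end{equation}
Here $w_i=W_{0i}-\langle X_i\rangle$ is the income of the agent and $C_i$ is a positive constant. The risk function is $R_i=W_{0i}-W_i$.

Let $f_i$ be the inverse of the function $-\ln u_i'$. Its derivative $\tau_i=f_i'=1/\beta_i(f_i)$ is the risk tolerance, and it lies between two positive constants. Conversely, every continuously differentiable function with this property comes from a utility function. Multiplying $u_i$ by a positive constant only shifts the argument of $f_i$. With $t=-\ln\varphi$ and $a_i=-\ln C_i$, Eq.~(\ref{eq}) gives
\begin{equation}\label{F}
W_i=f_i(t+a_i),\qquad \sum_i f_i(t+a_i)=W_0-Z .
\end{equation}
Thus $t$ is a continuous decreasing function of $Z$. Its support is the set $t\le T$, where $T=\infty$ if the support of $Z$ is $\mathbb R$.

We observe $m$ markets, labelled by $k$, and in each of them we know the price density and the incomes. A \emph{rival} is a profile of utility functions $v_1,\dots,v_n$ for which the same densities are equilibrium prices of the same markets. Let $g_j$ and $b_{jk}$ be its counterparts of $f_i$ and $a_{ik}$. By Eq.~(\ref{F}) and continuity,
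\begin{equation}\label{mix}
\sum_i f_i(t+a_{ik})=\sum_j g_j(t+b_{jk}),\qquad t\le T_k .
\end{equation}
Both the functions and the shifts are unknown to the observer. Sums of this form are called delayed mixtures in signal processing \cite{og}.

The maximum entropy density at a given mean wealth is \cite{d}
\begin{equation}\label{me}
\varphi=\frac{e^{\beta Z}}{\int e^{\beta Z}d\Pi}.
\end{equation}
It is the equilibrium price exactly when $\sum_i\tau_i(t+a_i)=1/\beta$ for $t\le T$. In a single market this does not force exponential utility. For example, two agents with
\begin{equation}\label{ex}
\tau_1(t)=1+\tfrac12\tanh t,\qquad \tau_2(t)=1-\tfrac12\tanh t
\end{equation}
produce the price (\ref{me}) with $\beta=1/2$ whenever $a_1=a_2$.

Now take any reference market and two positive numbers $\delta_1,\delta_2$ with irrational ratio. For each $i<n$ form two further markets, by lowering $W_{0i}$ by $\delta_1$ or by $\delta_2$ and changing nothing else. Suppose that each of these $2n-1$ markets has an equilibrium price of the form (\ref{me}), with a parameter $\beta$ that may depend on the market.

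In each market the sum in Eq.~(\ref{F}) equals $t/\beta$ plus a constant for $t\le T$. The sums for two markets differ by a bounded function, because every $f_i$ is Lipschitz. Hence $\beta$ and $\varphi$ are the same in all the markets.

When $W_{0i}$ is lowered by $\delta$, the other agents keep their incomes. Since $\langle f_l(t+a)\rangle$ is strictly increasing in $a$, they also keep their final wealths. The final wealth of agent $i$ is therefore $W_i-\delta$, where $W_i$ belongs to the reference market. By Eq.~(\ref{eq}), the ratio $u_i'(x-\delta)/u_i'(x)$ is constant on the support of $W_i$, which is an interval unbounded below. The logarithmic derivative gives
\begin{equation}
\beta_i(x-\delta_1)=\beta_i(x)=\beta_i(x-\delta_2)
\end{equation}
on this support. So $\beta_i$ has equal values at any two points of it whose difference lies in the dense set $\mathbb Z\delta_1+\mathbb Z\delta_2$. By continuity $\beta_i$ is constant there. The same device characterizes the exponential law \cite{mt}.

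It follows that $W_i$ is affine in $Z$ for $i<n$. By market clearing $W_n$ is affine as well, and then Eq.~(\ref{eq}) makes $\beta_n$ constant on its support. We have proved the following.

\begin{theorem}\label{t1}
If the $2n-1$ markets above have maximum entropy prices, then they have the same $\beta$. Every agent has a constant risk aversion $\beta_i$ on all the wealth levels reached in these markets, and
\begin{equation}\label{cara}
\sum_i\frac1{\beta_i}=\frac1\beta,\qquad R_i(\zeta)=\frac{\beta}{\beta_i}\,\zeta+{\rm const}.
\end{equation}
\end{theorem}

The classical aggregation theorems \cite{g,bk} draw conclusions of this type from invariance under all redistributions of wealth. Nothing more can be learned about the $\beta_i$, since all exponential profiles satisfying Eq.~(\ref{cara}) give the price (\ref{me}) in every market \cite{b1}. The next section prepares the study of non-exponential agents, about whom prices reveal much more.

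\section{The Method of Difference Operators}

Let $E^c$ be the shift, $E^c\eta(t)=\eta(t+c)$. A difference operator is a finite real linear combination of shifts. These operators form a commutative ring, which has no zero divisors, as one sees from the largest shift in a product. Let $K$ be its field of fractions. A nonzero operator $P$ multiplies $e^{st}$ by an entire function $P(s)$ that is not identically zero.

We call a continuous function \emph{recurrent} if some nonzero difference operator annihilates it near $-\infty$, that is, on some half line unbounded below. Polynomials, exponentials and periodic functions are examples. Identify the functions that agree near $-\infty$, and allow formal division by nonzero operators. This localization gives a vector space $V$ over $K$, in which the class $[\eta]$ vanishes exactly when $\eta$ is recurrent.

A profile of utility functions is \emph{regular} if it satisfies two conditions.
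\begin{itemize}
\item[(R1)] No $\tau_i$ is recurrent.
\item[(R2)] Whenever $\tau_i-E^c\tau_l$ is recurrent, it is constant on $\mathbb R$.
\end{itemize}
Identical agents are allowed. We give two large families of regular profiles.

First, suppose that each $u_i$ is real analytic and not exponential, and that each $\beta_i$ has a limit at $+\infty$, as it does when it is monotone. Let $\eta$ be one of the functions in (R1) or (R2). It is analytic and bounded, and has a limit at $+\infty$. If $P\eta=0$ near $-\infty$ with $P\neq0$, then $P\eta=0$ everywhere. Letting $t\to+\infty$ shows that $P$ also annihilates $\eta_0=\eta-\eta(+\infty)$. The Fourier transform of $\eta_0$ is therefore supported on a discrete set.

Convolve $\eta_0$ with a Schwartz function whose transform equals one near a point of this set and vanishes near the other points. The result is a polynomial times an oscillating exponential. It tends to zero at $+\infty$, so it vanishes. Hence $\eta_0=0$ and $\eta$ is constant, which proves that the profile is regular. This family contains Eq.~(\ref{ex}), and all utilities $-\sum_rc_re^{-\theta_rx}$ given by finite sums with $c_r>0$ and at least two distinct rates $\theta_r>0$.

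Second, take any profile and replace $\tau_i$ by $\tau_i+\varepsilon_i\psi$, where $\psi(t)=e^{-t^2}$. The new profile is regular for almost every small vector $\varepsilon$. Indeed $[\psi]\ne0$, because the largest shift dominates in $P\psi$ as $t\to-\infty$. So (R1) fails for at most one value of each $\varepsilon_i$. If (R1) holds and (R2) fails, then for some $i\ne l$ and some $c$,
\begin{equation}
[\tau_i]+\varepsilon_i[\psi]=E^c\big([\tau_l]+\varepsilon_l[\psi]\big)\neq0 .
\end{equation}
The coordinates of $[\tau_i]$, $[\tau_l]$ and $[\psi]$ in a basis of $V$ involve finitely many shifts, and $c$ must lie in their rational span. This is a countable set. For each such $c$ and each $\varepsilon_l$ there is at most one solution $\varepsilon_i$, so the exceptional vectors form a null set.

\medskip
We need two facts about Eq.~(\ref{mix}). The first concerns known shifts $a_{jk}$, with $1\le j\le n$ and $1\le k\le n+1$. As in multichannel deconvolution \cite{cw}, it rests on the absence of common zeros. Let $A(s)$ be the matrix with the entry $e^{sa_{jk}}$ in row $k$ and column $j$. We claim that, for almost every $a$, this matrix has rank $n$ for every complex $s\neq0$.

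We may assume that the $a_{jk}$ are rationally independent. For $r\le n$, the leading minor of order $r$ is then a sum of exponentials with distinct exponents. So the first $r$ rows have rank $r$ outside a countable set of $s$. Assume inductively that their rank is at least $r-1$ for all $s\ne0$, which is clear for $r=1$. At each of the countably many $s\ne0$ where the rank is $r-1$, choose a null vector $\mu\neq0$ of these rows. The function $\sum_j\mu_je^{sa_{j,r+1}}$ is real analytic in the next row of shifts and is not identically zero. Hence almost every choice of that row raises the rank to $r$ at all these points. The set of failures is $\sigma$-compact, so Fubini's theorem applies. The step $r=n$ proves the claim.

Now let $\eta_1,\dots,\eta_n$ be bounded and continuous, and suppose that
\begin{equation}\label{hom}
\sum_j\eta_j(t+a_{jk})=0\quad\mbox{near }-\infty,\qquad k=1,\dots,n+1 .
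\end{equation}
By Cramer's rule, each maximal minor $D_k$ of the operator matrix $(E^{a_{jk}})$ annihilates each $\eta_j$ near $-\infty$. The functions $D_k(s)$ have no common zero other than $s=0$.

Choose a nonzero minor $D$ and solve $D\eta=0$ for the term with the largest shift. This recursion extends $\eta_j$ from a half line to a continuous solution $\bar\eta_j$ on $\mathbb R$. Each $D_k\bar\eta_j$ obeys the same recursion and vanishes near $-\infty$, so it vanishes everywhere.

We now use the theorem of Schwartz \cite{s}: a closed translation invariant subspace of $C(\mathbb R,\mathbb C)$, with the topology of uniform convergence on compact sets, is the closed span of the functions $t^pe^{st}$ that it contains. Apply it to the common kernel of the $D_k$. There $s$ must be zero, and $p$ must be smaller than the order of the zero of $D(s)$ at the origin. Thus $\bar\eta_j$ is a polynomial. It is bounded near $-\infty$, so it is constant.

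\begin{lemma}\label{l1}
For almost every $a\in\mathbb R^{n(n+1)}$, all bounded continuous solutions of Eq.~(\ref{hom}) are constant near $-\infty$.
\end{lemma}

The second fact deals with unknown shifts, and it is algebraic. Let $L$ be a field of characteristic zero. Let $y_{ik}$, with $i\le n$ and $k\le n+1$, be independent variables, and call $y_{1k},\dots,y_{nk}$ the block $k$. We work in $M=L(y_{ik}^{1/N})$ for some integer $N\ge1$. Let $M_l$ be the subfield generated by $L$ and the roots of the variables outside block $l$. A monomial is a nonzero element of $L$ times a product of integer powers of the $y_{ik}^{1/N}$. Suppose that
\begin{equation}\label{alg}
S_k\equiv\sum_{i=1}^n\alpha_iy_{ik}=\sum_{j=1}^n\gamma_jz_{jk},\qquad k=1,\dots,n+1,
\end{equation}
where $\alpha_i\in L$ are nonzero, $\gamma_j\in M$, and the $z_{jk}$ are monomials. We will show that the two sides agree term by term. The use of derivations follows the idea of Ax \cite{ax}, and the rank count is in the spirit of Rado's theorem \cite{r}.

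Since there are $n+1$ rows, there is a nonzero vector $\kappa\in M^{n+1}$ with
\begin{equation}\label{kap}
\sum_k\kappa_kz_{jk}=0\quad\mbox{for all }j,\qquad\mbox{and hence}\qquad\sum_k\kappa_kS_k=0 .
\end{equation}
Let $I$ be its support. It has at least two elements, because monomials are nonzero. For $k\in I$ put
\begin{equation}
p_{ik}=\kappa_ky_{ik},\qquad q_{jk}=\kappa_k\gamma_jz_{jk}.
\end{equation}
Let $U_p$ and $U_q$ be the spans of these two families over $L$.

For $l\in I$, apply the derivation $y_{il}\,\partial/\partial y_{il}$ to Eq.~(\ref{alg}), multiply by $\kappa_k$ and sum over $k$. The left side becomes $\alpha_ip_{il}$. On the right side the derivatives of the $\gamma_j$ drop out by Eq.~(\ref{kap}), and each monomial is multiplied by a rational number. Therefore $U_p\subset U_q$. Let $n'$ be the number of nonzero $\gamma_j$. Since $\sum_kq_{jk}=0$ for each $j$, we have $\dim U_q\le n'(|I|-1)$. So the space of $L$-linear relations among the $p_{ik}$ has a dimension
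\begin{equation}\label{low}
r=n|I|-\dim U_p\ \ge\ n|I|-n'(|I|-1)\ \ge\ n .
\end{equation}

Take a basis of these relations, and let $B_{ik}\in L^r$ list the coefficients of $p_{ik}$ in it. The vectors $B_{ik}$ span $L^r$. Let $\Lambda$ be the $r\times|I|$ matrix with columns $\sum_iy_{ik}B_{ik}$, so that $\Lambda\kappa=0$. For $k\in I$, column $k$ is a combination of the other columns, so deleting it does not change the left kernel of $\Lambda$. That kernel therefore has a basis with entries in $M_k$. A vector $\mu$ of this basis satisfies $\sum_iy_{ik}\,\mu B_{ik}=0$, which forces $\mu B_{ik}=0$ for all $i$. As $k$ was arbitrary, the left kernel annihilates all the $B_{ik}$, and so it is zero. Hence
\begin{equation}\label{up}
r={\rm rank}\,\Lambda\le|I|-1\le n .
\end{equation}

Equality must hold throughout Eqs.~(\ref{low}) and (\ref{up}). Thus $|I|=n+1$, all the $\gamma_j$ are nonzero, and $U_p=U_q$. After a common rescaling, the $\kappa_k$ are the signed maximal minors of $\Lambda$. So $\kappa_k$ is free of block $k$, and it is a linear form in each of the other blocks. Every $p_{ik}$ is then a linear form in each of the $n+1$ blocks. Since $U_q=U_p$, the same is true of every $q_{jk}$.

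Fix a block $l$ and put $\ell_j=\gamma_jz_{jl}=q_{jl}/\kappa_l$. This is a nonzero linear form in block $l$, with coefficients in $M_l$. Suppose that some $\ell_j$ contains at least two variables of the block. For $k\ne l$ we have
\begin{equation}
q_{jk}=\kappa_k\,\ell_j\,\frac{z_{jk}}{z_{jl}} .
\end{equation}
The monomial $z_{jk}/z_{jl}$ is thus a rational function of block $l$, so its exponents in this block are integers. In the unique factorization domain $M_l[y_{1l}^{\pm1},\dots,y_{nl}^{\pm1}]$ such monomials are units, and a linear form with at least two variables is a prime. The linear form $q_{jk}$ cannot have two prime factors. Hence $\kappa_k$ contains only one variable $y_{i(k)l}$ of the block.

By Eq.~(\ref{kap}), $\kappa_lS_l=-\sum_{k\ne l}\kappa_kS_k$. All $n$ variables of block $l$ appear on the left, and there are $n$ terms on the right. So $k\mapsto i(k)$ is a bijection, and $\kappa_kS_k=-\kappa_l\alpha_{i(k)}y_{i(k)l}$. Inserting this in $\sum_k\kappa_kz_{1k}=0$ gives
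\begin{equation}
z_{1l}=\sum_{k\ne l}\frac{\alpha_{i(k)}\,y_{i(k)l}\,z_{1k}}{S_k}.
\end{equation}
Clear the denominators. Then evaluate, over the algebraic closure of $L$, at a point with nonzero coordinates where exactly one of the $S_k$ with $k\ne l$ vanishes. Such a point exists because $n\ge2$. The left side is zero, while the right side has exactly one nonzero term. This is a contradiction.

Each $\ell_j$ therefore contains a single variable of block $l$. There are $n$ of these forms and their sum is $S_l$, so they are the $n$ terms of $S_l$.

\begin{lemma}\label{l2}
If Eq.~(\ref{alg}) holds, then for each $k$ there is a permutation $\pi_k$ such that $\gamma_jz_{jk}=\alpha_{\pi_k(j)}\,y_{\pi_k(j)k}$ for all $j$.
\end{lemma}

In the next section we apply the two lemmas to the market.

\section{Utility Function}

We fix the total wealth of each market arbitrarily. The \emph{income distribution} of a market is the vector with components $d_i=w_i-\frac1n\sum_lw_l$. It lies in the hyperplane $H=\{\sum_id_i=0\}$, and ``almost every'' will refer to Lebesgue measure on $H^m$. If the losses $X_i$ are exchangeable, they have equal prices, and then simply $d_i=W_{0i}-W_0/n$.

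We first relate null sets of shifts to null sets of incomes. For any $a\in\mathbb R^n$, let $t_a$ be the solution of Eq.~(\ref{F}). The incomes are
\begin{equation}\label{neg}
w_i(a)=\frac{\int e^{-t_a}f_i(t_a+a_i)\,d\Pi}{\int e^{-t_a}\,d\Pi}.
\end{equation}
Monotonicity gives $|t_a-t_{a'}|\le\max_i|a_i-a_i'|$. Moreover $f_i$ is Lipschitz, and $|f_i(t_a+a_i)|\le C(1+|Z|)$ locally uniformly in $a$. So if one equilibrium exists, the integrals converge for all $a$, and $w(a)$ is locally Lipschitz.

Adding the same constant to all the $a_i$ leaves $w(a)$ unchanged. It only moves the origin of $t$, and we are free to do this in each market, for the true profile and the rival together. Thus $a\mapsto d$ is a locally Lipschitz map between two spaces of dimension $n-1$, and the product of such maps over the markets sends null sets to null sets. Given a null set of matrices $(a_{ik})$, Fubini's theorem shows that almost every class modulo these constants has a representative outside it. Consequently, for almost every choice of income distributions and for \emph{every} choice of the corresponding equilibria, we may assume that $(a_{ik})$ avoids the given null set.

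Equilibria are plentiful. If $Z$ has all exponential moments, every $d\in H$ occurs. To see this, fix $\zeta_0$, and for $\sum_ix_i=W_0-\zeta_0$ put $a_i=f_i^{-1}(x_i)$. Then $|W_i-x_i|\le|Z-\zeta_0|$ and $|t_a|\le C|Z-\zeta_0|$, uniformly in $x$. So $w-x$ is a bounded continuous function of $x$, and Brouwer's theorem shows that $d$ takes every value. The market with $X_i=Z/n$ and $W_{0i}=W_0/n+d_i$ realizes it.

\medskip
Now let the true profile be regular, and let $m=n+1$. We will show that any rival agrees with it. The argument has four steps.

\emph{The shifts.} Call two agents equivalent if $\tau_i-E^c\tau_l$ is constant for some $c$. By (R1) this $c$ is unique. We multiply the $u_i$ by constants so that $c=0$ for all equivalent pairs. By (R2), a relation $[\tau_i]=E^c[\tau_l]$ then implies that $c=0$ and that $f_i-f_l$ is affine on $\mathbb R$.

Choose a basis of $V$. Only finitely many of its elements occur in the $[\tau_i]$. Send these to distinct new indeterminates $\xi_1,\xi_2,\dots$, and send the other basis elements to zero. This defines a $K$-linear map $\lambda:V\to K(\xi)$ which is injective on the span of the $[\tau_i]$. By (R1), the elements $\alpha_i=\lambda[\tau_i]$ are nonzero. Let $\Gamma_0$ be the rational span of the finitely many shifts that occur in them. All these choices depend only on the true profile.

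For almost every $a$, the $a_{ik}$ are rationally independent modulo $\Gamma_0$. Write $\mathbb R=\Gamma_1\oplus\bigoplus_{i,k}\mathbb Qa_{ik}$ with $\Gamma_1\supset\Gamma_0$. Let $L$ be the subfield of $K(\xi)$ generated by the real scalars, the indeterminates $\xi$, and the $E^c$ with $c\in\Gamma_1$. The $y_{ik}=E^{a_{ik}}$ are algebraically independent over $L$.

Differentiate Eq.~(\ref{mix}) and apply $\lambda$. For a suitable $N$ the result is Eq.~(\ref{alg}), with $\gamma_j=\lambda[g_j']$ and $z_{jk}=E^{b_{jk}}$. Lemma \ref{l2} gives permutations $\pi_k$ such that
\begin{equation}
\gamma_j=\alpha_{\pi_k(j)}E^{\tilde a_{jk}-b_{jk}},\qquad\mbox{where }\tilde a_{jk}=a_{\pi_k(j)k}.
\end{equation}
Compare market $k$ with market $1$, and use the injectivity of $\lambda$. By our normalization, $\tilde a_{jk}-b_{jk}$ is independent of $k$. We multiply $v_j$ by a constant so that $b_{jk}=\tilde a_{jk}$. The comparison also shows that
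\begin{equation}\label{aff}
f_{\pi_k(j)}(t)-f_{\pi_1(j)}(t)=\rho_{jk}t+\sigma_{jk}
\end{equation}
on $\mathbb R$. Summing over $j$ gives $\sum_j\rho_{jk}=\sum_j\sigma_{jk}=0$. The permutations may depend on the rival, but they range over a finite set and they determine $\rho$ and $\sigma$. We may therefore exclude a null set for each choice of them.

\emph{Low wealth.} Put $h_j=g_j-f_{\pi_1(j)}$. Equation (\ref{mix}) becomes
\begin{equation}\label{hh}
\sum_jh_j(t+\tilde a_{jk})=\sum_j\rho_{jk}\tilde a_{jk},\qquad t\le T_k .
\end{equation}
The derivatives $h_j'$ are bounded and satisfy Eq.~(\ref{hom}) with the shifts $\tilde a$. By Lemma \ref{l1}, $h_j=\nu_jt+c_j$ near $-\infty$. With $c=\sum_jc_j$, Eq.~(\ref{hh}) gives
\begin{equation}\label{lin}
\sum_j\nu_j=0,\qquad \sum_j(\nu_j-\rho_{jk})\tilde a_{jk}+c=0\quad\mbox{for all }k .
\end{equation}
Fix $k$. For almost every value of the other $n$ rows of $\tilde a$, those rows and the first equation determine $(\nu,c)$ uniquely. Unless $\nu_j=\rho_{jk}$ for all $j$, row $k$ is then confined to a hyperplane. So for almost every $a$ we have $\nu_j=\rho_{jk}$ for all $j$ and $k$. Since $\rho_{j1}=0$, all of $\nu$, $\rho$ and $c$ vanish. Thus $h_j=c_j$ near $-\infty$, and
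\begin{equation}\label{prop}
\sum_j\big[h_j(t+\tilde a_{jk})-c_j\big]=0,\qquad t\le T_k .
\end{equation}

\emph{Higher wealth.} Let $\theta_j\le\infty$ be the right end of the largest half line on which $h_j=c_j$. Call market $k$ settled if $\theta_j-\tilde a_{jk}\ge T_k$ for all $j$. If it is not settled, the minimum of $\theta_j-\tilde a_{jk}$ over $j$ is smaller than $T_k$. This minimum is attained at least twice. Otherwise only one term of Eq.~(\ref{prop}) could be nonzero just beyond it, and the corresponding $\theta_j$ would not be maximal.

Each unsettled market thus supplies two agents $j\neq j'$, with finite $\theta_j$ and $\theta_{j'}$, such that
\begin{equation}
\theta_j-\theta_{j'}=\tilde a_{jk}-\tilde a_{j'k}.
\end{equation}
Join these two agents by an edge. A cycle, including a double edge, would give a nontrivial integer relation among the $a_{ik}$. So the graph is a forest and has at most $n-1$ edges. Hence at least two markets are settled.

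\emph{The identity of the agents.} In a settled market $k$, the rival gives agent $j$ the final wealth $W_{\pi_k(j)k}+c_j-\sigma_{jk}$. Its budget condition reads
\begin{equation}\label{bud}
w_{jk}=w_{\pi_k(j)k}+c_j-\sigma_{jk}.
\end{equation}
For two settled markets $k\ne l$ we obtain
\begin{equation}
\big(d_{jk}-d_{\pi_k(j)k}\big)-\big(d_{jl}-d_{\pi_l(j)l}\big)=\sigma_{jl}-\sigma_{jk}.
\end{equation}
The right side lies in a finite set fixed by the true profile. The left side is a nonzero linear function on $H^m$, unless $\pi_k(j)=\pi_l(j)=j$. So for almost all income distributions, $\pi_k$ is the identity in every settled market. Equation (\ref{bud}) then gives $c_j=\sigma_{jk}$.

The rival therefore has the true final wealths in at least two of the $n+1$ markets. By Eq.~(\ref{eq}), $v_j'/u_j'$ is constant on their supports. For $m>n+1$ we apply this to every set of $n+1$ markets, which shows that the final wealths cannot differ in as many as $n$ markets. This proves the main result.

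\begin{theorem}\label{t2}
Let $u_1,\dots,u_n$ be regular and let $m\ge n+1$. There is a null set in $H^m$ with the following property. Take any $m$ equilibria whose income distributions lie outside this set, and any rival $v_1,\dots,v_n$, regular or not. Then in at least $m-n+1$ of the markets, every agent has the same risk function under both profiles. Each $v_i$ is a positive affine transform of $u_i$ on all the wealth levels that agent $i$ reaches in those markets. If $Z$ has support $\mathbb R$, this holds on the whole real line.
\end{theorem}

In those markets the risk function needed in Ref.~\cite{d} is therefore determined by the data. Write $\varphi$ and $R_i$ as functions of $\zeta$. Up to a positive affine transformation, the utility function is
\begin{equation}
u_i(x)=\int^x\varphi\big(R_i^{-1}(W_{0i}-x')\big)\,dx' .
\end{equation}
If both profiles are real analytic, it is enough that the support of $Z$ has a finite limit point. Equation (\ref{mix}) then extends to all $t$, and the proof with $T_k=\infty$ determines the utility functions on $\mathbb R$. This covers bounded losses with a continuous distribution.

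\medskip
It remains to show that fewer markets are not enough. The true profile may now be arbitrary. Suppose that there is an infinite-dimensional real space of continuously differentiable tuples $(h_1,\dots,h_n)$, bounded together with their derivatives, such that
\begin{equation}\label{ghost}
\sum_ih_i(t+a_{ik})=0,\qquad t\le T_k,\quad k=1,\dots,m .
\end{equation}
Suppose also that no nonzero tuple of this space vanishes identically below $\min_{i,k}(T_k+a_{ik})$. The $nm$ budget conditions $\langle h_i(t+a_{ik})\rangle_k=0$ are linear, so some nonzero tuple satisfies them. For small $\varepsilon\ne0$, the functions $g_i=f_i+\varepsilon h_i$ then define a rival, and its final wealths differ from the true ones in every market. Its preferences differ as well, because preferences, price and income determine the final wealth.

If $m\le n-1$, the operator matrix $(E^{a_{ik}})$ has a nonzero null vector $(P_1,\dots,P_n)$ of difference operators. Take $h_i=P_i\chi$, where $\chi$ is smooth and has compact support sufficiently far to the left. A nonzero operator cannot annihilate a nonzero function of compact support, so these tuples form the required space. They are the analogues of the ghosts of tomography \cite{k}.

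If $m=n$ and $Z$ is bounded below, all the $T_k$ are finite. We may assume that the $a_{ik}$ are rationally independent. We claim that $D(s)=\det(e^{sa_{ik}})$ has infinitely many zeros with ${\rm Re}\,s\ge0$ and ${\rm Im}\,s>0$. For $n=2$ it is a difference of two exponentials, and has infinitely many zeros on the positive imaginary axis.

For $n\ge3$, choose $s_0>0$ so small that in each row every number $e^{s_0a_{ik}}$ is less than the sum of the others. These numbers are then the sides of a closed polygon, so there are phases $\vartheta_{ik}$ with
\begin{equation}
\sum_ie^{s_0a_{ik}+{\rm i}\vartheta_{ik}}=0\quad\mbox{for all }k .
\end{equation}
The function $D^*(s)=\det(e^{sa_{ik}+{\rm i}\vartheta_{ik}})$ vanishes at $s_0$. It is not identically zero, because its exponents are distinct. By Kronecker's theorem there are real numbers $r_p\to+\infty$ with $r_pa_{ik}\to\vartheta_{ik}$ modulo $2\pi$. Then $D(s+{\rm i}r_p)\to D^*(s)$ locally uniformly. By Hurwitz's theorem, $D$ has zeros close to $s_0+{\rm i}r_p$ for all large $p$. This proves the claim.

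At each of these zeros choose a null vector $\mu\neq0$, and put $h_i={\rm Re}(\mu_ie^{st})$. These tuples satisfy Eq.~(\ref{ghost}), and they are linearly independent on every half line. They and their derivatives are bounded near $-\infty$. Multiplying them by a smooth cutoff that acts only above $\max_{i,k}(T_k+a_{ik})$ gives the required space.

\begin{theorem}\label{t3}
For every profile and every $m\le n-1$ equilibria, there is a rival whose risk functions differ from the true ones in all $m$ markets. If $Z$ is bounded below, the same holds for $m=n$ and almost all income distributions.
\end{theorem}

Applied to an exponential profile, the first construction gives non-exponential agents who have the maximum entropy price in any $n-1$ prescribed markets. So the number in Theorem \ref{t1} cannot be reduced below $n$. For regular agents facing a loss with support $[z_0,\infty)$, Theorems \ref{t2} and \ref{t3} show that the number of generic markets needed to find the utility functions is exactly $n+1$.

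\end{document}
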